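\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=0pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{oque}[thm]{Open Question}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newenvironment{cproof}{\noindent\textit{Proof of Claim.}}{\hfill$\diamondsuit$\medskip}

\newcommand{\Gcal}{\mathcal G}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\sm}{\setminus}
\newcommand{\minorp}{\preccurlyeq}
\newcommand{\minorm}{\succcurlyeq}

\title{A Single Obstruction to Planarity of Temporal Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

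\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
\small
\textbf{Abstract.} Carmesin and Turner proved that a $2$-connected temporal sequence without a simultaneous embedding can be rewritten, step by step, until one of five obstructions appears. We give an exact characterisation that needs one obstruction and no rewriting: a simultaneous embedding exists if and only if the sequence has no \emph{M\"obius walk}, a chain of elementary moves taking three edges at a vertex to their own mirror image. Only the locally minimal graphs of the sequence need to be $2$-connected, and any number of lists is allowed.

\hspace{0.4cm}The proof yields an $O(N\log N)$ algorithm that finds a simultaneous embedding or decides that there is none, where $N$ is the size of the input. It also gives $O(N\log N)$ algorithms for $2$-connected rooted-tree SEFE and for proper $\mathcal T$-level planarity, and a Hanani--Tutte theorem for temporal graphs.
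\end{minipage}
\end{center}

\section{Introduction}

When a network changes over time, one would like to draw each of its states so that the parts which persist keep their embedding. Carmesin and Turner~\cite{CT} formalised this problem using graph minors. In a \emph{temporal sequence} $(G_1,\ldots,G_n)$, one of any two consecutive graphs is a specified minor of the other. A \emph{simultaneous embedding} chooses a plane embedding of each $G_i$ so that, at every step, the embedding of the larger graph induces that of the smaller. One may assume that the sequence has the form $(G_1\minorm G_2\minorp G_3\minorm\ldots\minorp G_n)$. We call the graphs of odd index its \emph{peaks} and the others its \emph{valleys}.

The problem contains Sunflower SEFE (simultaneous embedding with fixed edges), so it is NP-hard even when all valleys are trees~\cite{ADN}. It is also NP-hard for $2$-connected graphs if the minors are specified only up to isomorphism~\cite{CTweak}. For $2$-connected graphs with specified minors, the main theorem of~\cite{CT} says that a nonempty sequence with two \emph{lists} (constraints on the relative orientations of its $3$-connected pieces) either exhibits one of five obstructions or can be replaced by an equivalent sequence that is simpler in a suitable sense. Iterating this gives a polynomial-time algorithm, with an unspecified exponent. As its authors point out, the five obstructions do not characterise embeddability on their own. They may become visible only after many replacements, in graphs that were not part of the input.

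In this paper we find an obstruction in the input itself. A \emph{claw} is an ordered triple of edges at a vertex. An embedding makes each claw clockwise or anticlockwise, and this information travels in two ways. It travels through space, since three internally disjoint paths that leave $u$ clockwise arrive at $v$ anticlockwise. It travels through time, since each claw of a valley lifts to a claw of each neighbouring peak. A \emph{M\"obius walk} is a chain of such deductions (and of deductions from the lists, if there are any) that leads from a claw $(a,b,c)$ to its mirror image $(c,b,a)$. Here are two examples, in which $(a,b,c)_x$ denotes the claw with edges $xa,xb,xc$.

\begin{eg}
Let $G_2=K_{2,4}$ have classes $\{x,y\}$ and $\{1,2,3,4\}$. Obtain $G_1$ by adding the edges $12$ and $23$, and $G_3$ by adding the edge $13$ instead. In $G_1$, both $(1,3,4)_x$ and $(2,3,4)_x$ must turn the same way as $(4,3,1)_y$. Similarly, $G_3$ ties $(2,3,4)_x$ to $(2,1,4)_x$, and $G_1$ ties $(2,1,4)_x$ to $(3,1,4)_x$. Up to rotation, the last claw is the mirror image of the first. So $(G_1,G_2,G_3)$ has a M\"obius walk and no simultaneous embedding.
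\end{eg}

\begin{eg}\label{eg:tree}
Let $H$ be the tree with edges $xy,x1,x2,x3,yp,yq$. For $j\in\mathbb Z_3$, obtain $F_j$ from $H$ by joining $j$ to $p$ and $j+1$ to $q$. In $(F_1,H,F_2,H,F_3)$, the only deductions through space tie the three claws $(y,j,j+1)_x$ to $(q,p,x)_y$, so there is no M\"obius walk. But no cyclic order at $x$ makes these three claws turn the same way, so there is no simultaneous embedding either.
\end{eg}

Our main result says that the second phenomenon cannot occur if the valleys are $2$-connected.

\begin{thm}\label{thm:intro}
A temporal sequence with $2$-connected valleys is simultaneously embeddable if and only if it has no M\"obius walk. The same holds in the presence of any number of lists.
\end{thm}

The peaks may be arbitrary graphs, and they are not even assumed to be planar. By Example~\ref{eg:tree}, `$2$-connected' cannot be weakened to `connected'. The proof can be implemented in near-linear time.

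\begin{thm}\label{thm:introalg}
Given a temporal sequence with $2$-connected valleys and a set of lists, of total size $N$, one can find a simultaneous embedding that respects the lists, or decide that none exists, in time $O(N\log N)$.
\end{thm}

This also improves on the known bound for a special case that predates temporal sequences. Proper $\mathcal T$-level planarity, for which the best published bound we know is quadratic~\cite{Beyond,FPS}, can be tested in time $O(N\log N)$; see Corollary~\ref{cor:level}.

For a single graph, Theorem~\ref{thm:intro} is the planarity criterion of Archdeacon and \v{S}ir\'a\v{n}~\cite{AS}. Our strategy is to show that transitivity can be dropped from an ordering problem. Results of this kind are known for the consecutive-ones property~\cite{McC} and for level planarity~\cite{Rand,BRS}. We use the PC-trees of Hsu and McConnell~\cite{HM}, the cyclic form of the PQ-trees of Booth and Lueker~\cite{BL}. Recording the orientations of their nodes by parity equations is an idea of Haeupler, Jampani and Lubiw~\cite{HJL}, who solved Sunflower SEFE with a $2$-connected common graph in linear time. Bl\"asius and Rutter~\cite{BR} showed that systems of PQ-trees can be solved in quadratic time when, roughly, each node is constrained from at most two directions; Lemma~\ref{lem:trees} supplies the same feature here. What we add is a compact record of the entire past of the sequence, called a \emph{tower}, and a way of moving it forward in time that is valid with or without transitivity.

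Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:main} we state the results formally and derive them from two key lemmas. The first is proved in Section~\ref{sec:obs}, and the second in Sections~\ref{sec:towers} and~\ref{sec:sweep}. Section~\ref{sec:conc} contains applications and open problems. Running times are analysed in Appendix~\ref{app}.

\section{Temporal sequences}\label{sec:prelim}

Graphs are finite and may have loops and parallel edges. Each edge consists of two \emph{darts}, one at each end. A graph is \emph{$2$-connected} if it is connected, has at least two edges, and any two of its edges lie on a common cycle. An \emph{embedding} is a planar rotation system.

A minor $H\minorp G$ comes with fixed disjoint trees $S_x\subseteq G$ for $x\in V(H)$. The graph $H$ is obtained by contracting each $S_x$ to $x$ and deleting whatever else is not in $H$. Edges keep their names, so a dart of $H$ at $x$ is a dart of $G$ at a vertex of $S_x$. Performing these operations on an embedding of $G$ gives the \emph{induced} embedding of $H$.

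As in~\cite{CT}, we drop from a temporal sequence the interior graphs of monotone runs, and any end graph that is a minor of its neighbour. The embeddings of these graphs are determined by the others. Thus all our sequences have the form $\Gcal=(G_1\minorm G_2\minorp\ldots\minorp G_n)$. We call $\Gcal$ \emph{grounded} if its valleys are $2$-connected.

\begin{dfn}[Claw]
A \emph{claw} is a triple $\kappa=(a,b,c)$ of distinct darts at one vertex. Its \emph{mirror} is $(c,b,a)$. Its \emph{sign} in an embedding is $+1$ if $a,b,c$ occur in this cyclic order around the vertex, and $-1$ otherwise.

Let $H\minorp G$ and let $\kappa$ be a claw of $H$ at $x$. The darts $a,b,c$ and the paths between them in $S_x$ form three \emph{legs} that start at a common vertex $u$ and are otherwise disjoint. Each leg is a possibly trivial path in $S_x$ followed by one of $a,b,c$. The first darts of the legs, in this order, form a claw of $G$ at $u$, the \emph{lift} of $\kappa$.
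\end{dfn}

Deleting and contracting one edge at a time gives the following.

\begin{obs}\label{obs:lift}
The sign of a claw in an induced embedding equals the sign of its lift.\qed
\end{obs}

Let $u,v$ be vertices of a $2$-connected graph $G$. A \emph{$2$-component} at $\{u,v\}$ is either an edge $uv$, or a component of $G-u-v$ together with its edges to $u$ and $v$. Following~\cite{CT}, we call $\{u,v\}$ a \emph{tuplet} if it has at least three $2$-components; $u$ and $v$ are its \emph{poles}.

A \emph{branch} at a node $t$ of a tree $T$ is a component of $T-t$. We name it by the dart at $t$ that leads to it, and write $\Br(t)$ for the set of branches. The \emph{median} of three leaves is the node at which they lie in three different branches. We use Tutte's decomposition in its standard form as an SPQR-tree.

\begin{thm}[\cite{Tutte,HT73,DT,GM}]\label{thm:tutte}
Every $2$-connected graph $G$ with at least three edges has a \emph{Tutte tree}. Its leaves are the edges of $G$. Each inner node $t$ has a \emph{torso}, a graph on a subset of $V(G)$ with one edge for each branch at $t$, and the following hold.
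\begin{enumerate}
\item The edges of $G$ in the branch of a torso edge $uv$ form a subgraph, the \emph{piece} of $uv$. It meets the union of the other pieces at $t$ exactly in $u$ and $v$, and adding an edge $uv$ makes it $2$-connected.
\item Each torso is a cycle, a simple $3$-connected graph, or a set of at least three parallel edges. The nodes of the last kind correspond bijectively to the tuplets, and their pieces are the $2$-components.
\item The embeddings of $G$ correspond bijectively to the choices of an embedding for each torso. A claw whose edges lie in three different pieces at $t$ has the same sign as the corresponding claw of the torso.
\item The tree and its torsos have linear total size and can be computed in linear time.
\end{enumerate}
\end{thm}

The nodes with $3$-connected torsos are the \emph{$3$-blocks}. The tuplets and $3$-blocks of an arbitrary graph are those of its $2$-connected blocks. A claw is \emph{proper} if its edges lie in one $2$-connected block, and then its \emph{centre} is the median of its edges in the Tutte tree of that block. The vertex of the claw has degree at least three in the torso of the centre, so the centre is a $3$-block or a tuplet.

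Suppose that $H\minorp G$ is $2$-connected. Cycles of $H$ extend to cycles of $G$, so $E(H)$ lies in a single block of $G$. Intersecting the trees $S_x$ with this block exhibits $H$ as a minor of the block, with the same lifts. In particular, lifts of claws of $H$ are proper.

\begin{dfn}[List, \cite{CT}]
A \emph{list} for $\Gcal$ consists of a partition of the set of all $3$-blocks of all peaks, and a prescribed embedding for each of their torsos. A simultaneous embedding \emph{respects} the list if, within each part, either every torso receives its prescribed embedding or every torso receives the reverse one.
\end{dfn}

\section{Main results}\label{sec:main}

Let $\Gcal$ be a temporal sequence and $\Lcal$ a possibly empty set of lists. Claws of $G_i$ and $G_j$ are regarded as distinct when $i\neq j$.

\begin{dfn}[M\"obius walk]
A \emph{move} replaces a claw $(a,b,c)$ in one of the following ways.
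\begin{description}[itemsep=0pt]
\item[Rotation.] Replace it by $(b,c,a)$.
\item[Crossing.] If three internally disjoint $u$--$v$ paths in its graph have darts $a,b,c$ at $u$ and $a',b',c'$ at $v$, respectively, replace it by $(c',b',a')$.
\item[Time step.] Replace a claw of a valley by its lift to a neighbouring peak, or conversely.
\item[Jump.] Replace a claw centred at a $3$-block $r$ by a claw centred at a $3$-block $r'$, provided that some list has $r$ and $r'$ in the same part and its prescribed embeddings give the two claws the same sign.
\end{description}
A \emph{M\"obius walk} is a sequence of moves that leads from a claw to its mirror.
\end{dfn}

Let $N$ be the total size of the graphs and lists, and let $\Delta$ be the largest number of $2$-components at a tuplet of any $G_i$ (or $3$, if there is no tuplet).

\begin{thm}\label{thm:main}
A grounded temporal sequence $\Gcal$ has a simultaneous embedding that respects all lists in $\Lcal$ if and only if $(\Gcal,\Lcal)$ has no M\"obius walk.
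\end{thm}

\begin{thm}[Algorithmic counterpart of Theorem~\ref{thm:main}]\label{thm:alg}
In time $O(N\log\Delta)$ one can compute such an embedding or decide that there is none.
\end{thm}

\noindent\textbf{Overall structure of the proof.} An embedding consists of a binary choice at each $3$-block and a cyclic order at each tuplet. If there is no M\"obius walk, we obtain consistent data of the same shape, except that the `orders' at tuplets need not be transitive. We then eliminate the tuplets in one pass from $G_1$ to $G_n$. This leaves a system of parity equations, and it is the same system whether or not transitivity is required.

\begin{dfn}[Pseudo-order]
A \emph{pseudo-order} on a finite set $X$ is a map $s$ from the triples of distinct elements of $X$ to $\{\pm1\}$ that changes sign when two arguments are swapped. We identify a cyclic order with the pseudo-order that is $+1$ on the triples occurring in that order. A set with at most two elements has just one pseudo-order, which counts as a cyclic order.
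\end{dfn}

Suppose that the peaks are planar. For each of their $3$-blocks $r$, fix an embedding $\rho_r$ of its torso. The only other embedding of this torso is the reverse of $\rho_r$, so an embedding is described by a sign $z_r$. For a claw $\kappa$ centred at $r$, write $\rho_r(\kappa)$ for the sign in $\rho_r$ of the corresponding claw of the torso. For each tuplet, declare one pole to be the first.

\begin{dfn}[Pseudo-embedding]
A \emph{pseudo-embedding} of a planar peak consists of a sign $z_r$ for each $3$-block $r$ and a pseudo-order $s_t$ on $\Br(t)$ for each tuplet $t$. It gives a claw $\kappa$ centred at $r$ the sign $z_r\rho_r(\kappa)$. It gives a claw centred at $t$, with edges in the branches $A,B,C$, the sign $s_t(A,B,C)$ at the first pole and $-s_t(A,B,C)$ at the second.

A \emph{simultaneous pseudo-embedding} of a grounded sequence consists of pseudo-embeddings of its peaks that give the same sign to the two lifts of each claw of each valley.
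\end{dfn}

Whether a list is respected depends only on the signs $z_r$, so this makes sense for simultaneous pseudo-embeddings too. By Theorem~\ref{thm:tutte}(iii), and since embeddings of blocks can always be combined, a pseudo-embedding comes from an embedding if and only if every $s_t$ is a cyclic order. By Observation~\ref{obs:lift}, every simultaneous embedding gives a simultaneous pseudo-embedding.

\begin{lem}[Untwisting Lemma]\label{lem:untwist}
If $\Gcal$ is grounded and $(\Gcal,\Lcal)$ has no M\"obius walk, then all $G_i$ are planar and $\Gcal$ has a simultaneous pseudo-embedding that respects all lists in $\Lcal$.
\end{lem}

All our variables take values in $\{\pm1\}$. A \emph{literal} is a variable or its negative, and a \emph{parity equation} states that two literals are equal.

\begin{lem}[Sweeping Lemma]\label{lem:sweep}
Let $\Gcal$ be a grounded sequence of planar graphs. There is a system $\Ecal$ of parity equations, in the variables $z_r$ and some auxiliary variables, such that the following are equivalent for every choice of signs $z=(z_r)$:
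\begin{enumerate}
\item $z$ comes from a simultaneous pseudo-embedding;
\item $z$ extends to a solution of $\Ecal$;
\item $z$ comes from a simultaneous embedding.
\end{enumerate}
Furthermore, in time $O(N\log\Delta)$ one can compute $\Ecal$, and turn a solution of $\Ecal$ into a simultaneous embedding with the same signs $z_r$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:alg}, given Lemmas~\ref{lem:untwist} and~\ref{lem:sweep}]
In a simultaneous embedding that respects the lists, every move preserves the sign of a claw. For crossings this is the Jordan curve theorem, and for time steps it is Observation~\ref{obs:lift}. A claw and its mirror have opposite signs, so there is no M\"obius walk.

Conversely, suppose that there is no M\"obius walk. The Untwisting Lemma gives a simultaneous pseudo-embedding that respects the lists. The Sweeping Lemma gives a simultaneous embedding with the same signs $z_r$, which therefore respects them too.

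The algorithm first tests the peaks for planarity~\cite{HT74} and computes $\Ecal$. A part of a list with $k$ members amounts to $k-1$ parity equations, which we add to $\Ecal$. A graph search solves the resulting system in linear time, and the Sweeping Lemma turns a solution into an embedding.
\end{proof}

\section{Obstructions}\label{sec:obs}

In this section we prove the Untwisting Lemma. Every move can be undone by further moves, so being joined by a sequence of moves is an equivalence relation on claws. We denote it by~$\sim$. If $\kappa\sim\kappa'$, then the mirrors of $\kappa$ and $\kappa'$ are equivalent as well.

\subsection{Pivoting}

\begin{lem}\label{lem:pivot}
Let $J$ be a $2$-connected subgraph of some $G_i$, and let $a,a',b,c$ be distinct darts of $J$ at a vertex $u$. Suppose that $J-u$ has disjoint, possibly trivial, paths $P$ and $Q$ such that $P$ joins the far ends of $a$ and $a'$, and $Q$ joins the far ends of $b$ and $c$. Then $(a,b,c)\sim(a',b,c)$.
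\end{lem}
\begin{proof}
As $J-u$ is connected, it contains a path $R$ from $P$ to $Q$ that meets $P\cup Q$ only in its ends. Let $v$ be its end on $Q$. Two $u$--$v$ paths start with $b$ and $c$ and continue along $Q$. A third starts with $a$ and continues along $P$ and $R$. These paths are internally disjoint. Starting the third path with $a'$ instead does not change its dart at $v$, because $R$ has an edge. So both claws cross to the same claw at $v$.
\end{proof}

The next lemma is one direction of the criterion in~\cite{AS}. We prove it in our notation.

\begin{lem}\label{lem:nonplanar}
If some $G_i$ is not planar, then there is a M\"obius walk.
\end{lem}
\begin{proof}
By Kuratowski's theorem, $G_i$ contains a subdivision of $K_{3,3}$ or $K_5$. In the first case, let the classes be $\{1,2,3\}$ and $\{a,b,c\}$. Three crossings give $(a,b,c)_1\sim(c,b,a)_2\sim(a,b,c)_3\sim(c,b,a)_1$.

In the second case, let $a,b,c,d$ be the darts of the subdivision at a vertex of degree four. By Lemma~\ref{lem:pivot} and rotations, any entry of a claw on these darts may be replaced by the fourth dart. Hence $(a,b,c)\sim(d,b,c)\sim(d,b,a)\sim(c,b,a)$.
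\end{proof}

\subsection{Untwisting}

\begin{proof}[Proof of Lemma~\ref{lem:untwist}]
All $G_i$ are planar by Lemma~\ref{lem:nonplanar}. Mirroring permutes the classes of $\sim$, and by assumption it fixes none of them. So there is a map $\varphi$ from claws to $\{\pm1\}$ that is invariant under moves and is negated by mirroring. Being invariant under rotations, $\varphi$ changes sign whenever two darts are swapped.

\begin{claim}
On the claws centred at a tuplet $t=\{u,v\}$ of a peak, $\varphi$ is given by a pseudo-order $s_t$.
\end{claim}
\begin{cproof}
Within a $2$-component at $t$, any dart at $u$ and any dart at $v$ are the ends of a $u$--$v$ path. Fix three $2$-components. If $(a,b,c)$ at $u$ and $(a',b',c')$ at $v$ both use them in the same order, then a crossing gives $\varphi(a,b,c)=-\varphi(a',b',c')$. As the two claws can be chosen independently, both sides depend only on the ordered triple of $2$-components.
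\end{cproof}

\begin{claim}
On the claws $\kappa$ centred at a $3$-block $r$ of a peak, $\varphi(\kappa)\rho_r(\kappa)$ is a constant~$z_r$.
\end{claim}
\begin{cproof}
The product does not depend on the order of the three darts. Let $J$ be the block of the peak that contains $r$, let $K$ be the torso of $r$, and let $u\in V(K)$. Since $K-u$ is $2$-connected, its face containing $u$ is bounded by a cycle $O$. This cycle visits the neighbours of $u$ in the order of the rotation at $u$.

Each dart $a$ of $J$ at $u$ lies in the piece of a torso edge $uw(a)$, and this piece stays connected when $u$ is deleted. Suppose that $w(b)\neq w(c)$, and that $w(a)$ and $w(a')$ lie in the same component of $O-w(b)-w(c)$. Then $O$ has disjoint subpaths from $w(a)$ to $w(a')$ and from $w(b)$ to $w(c)$. Route these through the pieces of their edges, and extend them within the pieces at $u$ to the far ends of the four darts. This gives the paths required by Lemma~\ref{lem:pivot}, so $\varphi(a,b,c)=\varphi(a',b,c)$. Also $\rho_r(a,b,c)=\rho_r(a',b,c)$.

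Three tokens on a cyclically ordered set can be moved to any other three positions, one at a time and without passing each other. So these exchanges connect all triples of darts at $u$ with centre $r$, and the product is constant on the claws at $u$. Finally, any two vertices of $K$ are joined by three internally disjoint paths in $K$. Routing them through their pieces gives a crossing between claws centred at $r$, and this crossing preserves both $\varphi$ and $\rho_r$.
\end{cproof}

By the two claims, $\varphi$ agrees on proper claws with a pseudo-embedding of each peak. Invariance under time steps makes these simultaneous, and invariance under jumps makes them respect the lists.
\end{proof}

\section{Toppling towers}\label{sec:towers}

This section is about pseudo-orders alone. We introduce towers and prove three lemmas, which allow us to trim, stack and topple them.

\subsection{Segments and trees}

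Let $s$ be a pseudo-order on $X$, and let $(A,B)$ be a bipartition of $X$. We call $A$ a \emph{segment} of $s$ if $s(a,x,y)=s(a',x,y)$ whenever $a,a'$ lie on one side of the bipartition and $x\neq y$ lie on the other. For cyclic orders this is the usual notion. If $A$ is a segment of $s$ and $Y\subseteq X$, then $A\cap Y$ is a segment of the restriction $s|Y$.

The bipartition is \emph{proper} if $|A|,|B|\geq2$. If, in addition, $A$ is a segment, then $s$ has \emph{quotients} $s_A$ on $A+\beta$ and $s_B$ on $B+\alpha$. Here the new element $\beta$ stands for an arbitrary member of $B$, and $\alpha$ for an arbitrary member of $A$. Conversely, any two pseudo-orders on $A+\beta$ and $B+\alpha$ are the quotients of a unique $s$, which we obtain by \emph{gluing} them. This $s$ is a cyclic order if and only if both quotients are.

The following identity will take the place of transitivity.

\begin{lem}\label{lem:cross}
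Let $A$ and $M$ be segments of $s$. If $a\in M\cap A$, $b\in M\sm A$, $a'\in A\sm M$ and $b'\notin A\cup M$, then $s(a,b,a')=-s(a',b',b)$.
\end{lem}
\begin{proof}
Using first $M$ and then $A$, we get $s(a,b,a')=s(a,b,b')=s(a',b,b')=-s(a',b',b)$.
\end{proof}

\begin{dfn}[PC-tree]
A \emph{PC-tree} on $X$, where $|X|\geq3$, is a tree with leaf set $X$ and no node of degree two. Each inner node is \emph{free} or \emph{rigid}. A rigid node $t$ carries a cyclic order $\sigma_t$ on $\Br(t)$ and a literal $\ell_t$.

A \emph{state} $(z,(s_t))$ consists of an assignment $z$ to the variables in use and a pseudo-order $s_t$ on $\Br(t)$ for each free node $t$. For a rigid node we put $s_t=\ell_t\sigma_t$, evaluated under $z$. The \emph{value} of the state is the pseudo-order $s$ on $X$ given by $s(a,b,c)=s_t(A,B,C)$, where $t$ is the median of $a,b,c$, and $A,B,C$ are the branches at $t$ that contain them.
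\end{dfn}

We will use three immediate consequences of the definition. First, choosing a leaf in each branch at $t$ identifies $s_t$ with a restriction of $s$. Second, the leaves on one side of an edge form a segment of $s$. Third, \emph{cutting} an edge between inner nodes, that is, replacing it by two pendant edges, gives two PC-trees whose values are the quotients of $s$. It follows that $s$ is a cyclic order if and only if every $s_t$ is.

\subsection{Trimming and stacking}

PC-trees cannot record the past of a temporal sequence on their own, because an edge that appeared recently is exempt from the older constraints. Towers allow for this.

\begin{dfn}[Tower]
We define recursively what a \emph{tower} on $X$ is, and when a pseudo-order $s$ on $X$ \emph{satisfies} it under an assignment $z$.
\begin{enumerate}
\item The \emph{empty tower} is always satisfied.
\item If $X=\{a,b,c\}$ and $\ell$ is a literal, then the \emph{test} $(a,b,c;\ell)$ is satisfied when $s(a,b,c)=\ell$.
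\item If $x\in X$ and $W'$ is a tower on $X-x$, then `\emph{forget} $x$, then $W'$' is satisfied when $s|(X-x)$ satisfies $W'$.
\item If $(A,B)$ is a proper bipartition of $X$, and $W_A,W_B$ are towers on $A+\beta$ and $B+\alpha$, then `\emph{split} $(A,B)$, then $W_A$ and $W_B$' is satisfied when $A$ is a segment of $s$ and the quotients $s_A,s_B$ satisfy $W_A,W_B$.
\end{enumerate}
\end{dfn}

A tower on at most two elements is always satisfied. Negating all literals of a tower $W$ gives a tower that $-s$ satisfies exactly when $s$ satisfies $W$.

\begin{lem}[Trimming Lemma]\label{lem:trim}
For every tower $W$ on $X$ and every $Y\subseteq X$ there is a tower $W|Y$ on $Y$ such that, under every assignment,
\begin{enumerate}
\item if a pseudo-order $s$ satisfies $W$, then $s|Y$ satisfies $W|Y$; and
\item every cyclic order on $Y$ that satisfies $W|Y$ extends to a cyclic order on $X$ that satisfies~$W$.
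\end{enumerate}
In particular (take $Y=\varnothing$), under every assignment some cyclic order satisfies $W$.
\end{lem}
\begin{proof}
We use induction on $W$. In each case (i) will be clear from the construction, and we verify (ii) for a given cyclic order $\sigma$ on $Y$.

If $W$ is empty, so is $W|Y$. If $W$ is a test, let $W|Y$ be $W$ when $Y=X$, and empty otherwise. In the latter case both cyclic orders on $X$ extend $\sigma$, and one of them passes the test.

Let $W$ be `forget $x$, then $W'$'. If $x\notin Y$, take $W'|Y$; extend $\sigma$ to $X-x$ by induction and insert $x$ anywhere. If $x\in Y$, take `forget $x$, then $W'|(Y-x)$'; extend $\sigma|(Y-x)$ to $X-x$ and insert $x$ directly after its predecessor in $\sigma$ (anywhere, if $Y=\{x\}$).

Let $W$ be `split $(A,B)$, then $W_A$ and $W_B$'. If $(A\cap Y,B\cap Y)$ is proper, split along it and continue with $W_A|((A\cap Y)+\beta)$ and $W_B|((B\cap Y)+\alpha)$. To extend $\sigma$, extend its two quotients and glue. Otherwise we may assume that $|A\cap Y|\leq1$. Identify the element of $A\cap Y$, if there is one, with $\alpha$. Then $Y\subseteq B+\alpha$, and we take $W_B|Y$. Extend $\sigma$ to $B+\alpha$, and glue the result to any cyclic order that satisfies $W_A$; one exists by induction.
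\end{proof}

\begin{lem}[Stacking Lemma]\label{lem:stack}
Let $T$ be a PC-tree on $X$, with a tower $W_t$ on $\Br(t)$ for each free node $t$. There is a tower $W$ on $X$ such that $s$ satisfies $W$ under $z$ if and only if $s$ is the value of a state $(z,(s_t))$ in which $s_t$ satisfies $W_t$ for every free node $t$.
\end{lem}
\begin{proof}
Every cyclic order on at least three elements is obtained by gluing cyclic orders on triples. So we can replace each rigid node by a tree of rigid nodes of degree three, all with the same literal, without changing any value. If $T$ now has just one inner node $t$, then $W$ is $W_t$ or a test. Otherwise, split along an edge between inner nodes, and apply induction to the two trees obtained by cutting it.
\end{proof}

\subsection{Toppling}

The next lemma goes the other way. It distributes a tower over the free nodes of a PC-tree that may be unrelated to it, at the price of some parity equations.

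\begin{lem}[Toppling Lemma]\label{lem:topple}
Let $W$ be a tower and $T$ a PC-tree on the same set $X$. There are a system $\Ecal$ of parity equations and a tower $W_t$ on $\Br(t)$ for each free node $t$, possibly involving fresh variables, such that the following are equivalent for every state $(z,(s_t))$:
\begin{enumerate}
\item the value of the state satisfies $W$ under $z$;
\item $z$ extends to a solution of $\Ecal$ under which $s_t$ satisfies $W_t$ for every free node $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Call such a pair $(\Ecal,(W_t))$ a \emph{translation} of $W$ for $T$. If we find that no state has property (i), we \emph{abort}: the equation $y=-y$, together with empty towers, is then a translation.

We modify $T$ by three operations, each of which has a \emph{condition}. A state that meets the condition determines a state of the new tree with the same value.

\begin{description}
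\item[Dividing] a node $t$ along a proper bipartition $(F,F')$ of $\Br(t)$ replaces it by two adjacent nodes, which receive the branches in $F$ and $F'$ respectively. The condition is that $F$ is a segment of $s_t$. If $t$ is free, the new nodes are free and carry the quotients of $s_t$. If $t$ is rigid and $F$ is a segment of $\sigma_t$, they are rigid, with the quotients of $\sigma_t$ and the literal $\ell_t$. If $t$ is rigid and $F$ is not a segment of $\sigma_t$, then no state meets the condition; should such a division be required, we abort.
\item[Freezing] a free node $t$ with branches $a,b,c$ makes it rigid, with the cyclic order $(a,b,c)$ and a fresh variable $y$ as its literal. The condition is void, and $y$ is assigned the value $s_t(a,b,c)$.
\item[Merging] adjacent rigid nodes $t,t'$ has the condition $\ell_t=\ell_{t'}$. It contracts the edge $tt'$, glues $\sigma_t$ to $\sigma_{t'}$ and keeps the literal $\ell_t$. Replacing $(\sigma_{t'},\ell_{t'})$ by $(-\sigma_{t'},-\ell_{t'})$ changes no value, so we can also merge with the condition $\ell_t=-\ell_{t'}$.
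\end{description}

\begin{claim}\label{cl:ops}
Let $T'$ arise from $T$ by an operation whose condition holds in every state with property \textnormal{(i)}. If $W$ has a translation for $T'$, then it has one for $T$.
\end{claim}
\begin{cproof}
If a free node $t$ was divided, let $W_t$ be `split $(F,F')$' followed by the towers of the two new nodes. If a rigid node was divided, change nothing. If $t$ was frozen, let $W_t$ be the test $(a,b,c;y)$. If two nodes were merged, add the condition to $\Ecal$. In each case a state of $T$ has property (ii) if and only if it meets the condition and the resulting state of $T'$ has property (ii). By assumption, the same is true of property (i).
\end{cproof}

The next claim is the update procedure of Hsu and McConnell~\cite{HM}. We have to check that each of its steps is forced even for pseudo-orders.

\begin{claim}\label{cl:edge}
Let $(A,B)$ be a proper bipartition of $X$. Using only operations whose conditions hold whenever $A$ is a segment of the value, we can either reach a tree with an edge that separates $A$ from $B$, or reach a tree for which $A$ is never a segment of the value.
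\end{claim}
\begin{cproof}
Colour $A$ red and $B$ blue. A branch is \emph{red} or \emph{blue} if all its leaves are, and \emph{mixed} otherwise. An edge is \emph{torn} if both its sides are mixed. An edge on a path between two torn edges is torn. At an end of a torn edge, the mixed branches are exactly those entered by torn edges. Throughout, let $s$ be a value that has $A$ as a segment. If we choose one leaf in each branch at a node $t$, then the branches whose chosen leaf is red form a segment of $s_t$.

Suppose that some node has three mixed branches $M_1,M_2,M_3$. Choose a red leaf $a_j$ and a blue leaf $b_j$ in $M_j$. The sign $\varepsilon_j=s(a_j,b_j,x)$ is the same for all leaves $x$ outside $M_j$. Lemma~\ref{lem:cross} gives $\varepsilon_j=-\varepsilon_k$ for all $j\neq k$, which is impossible. So in this case no such $s$ exists. Hence we may assume that the torn edges, if there are any, form a path.

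\textbf{Step 1: making the path rigid.} Let $t$ be a free node on the path. Let $R$ and $U$ be its sets of red and blue branches, and let $e$ be a mixed branch. By choosing the colours of the leaves in the mixed branches, we see that $R$, $U$ and $R+e$ are segments of $s_t$. Divide off $R$ if $|R|\geq2$, and then $U$ if $|U|\geq2$. The node left on the path has at most one red, at most one blue and at most two mixed branches. If it has degree four, divide it so that its red branch and $e$ form one side. The nodes that replace $t$ on the path now have degree three, and we freeze them.

\textbf{Step 2: contracting the path.} Let $tt'$ be a torn edge, so that both $t$ and $t'$ are rigid. Let $e$ be the branch at $t$ that contains $t'$, and let $g$ and $h$ be the two neighbours of $e$ in $\sigma_t$. Suppose that $g$ and $h$ are both red. As $tt'$ is torn, both $e$ and some fourth branch at $t$ contain blue leaves. We obtain four leaves whose colours alternate in $\sigma_t$, so no such $s$ exists. The same holds if $g$ and $h$ are both blue.

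Otherwise we can choose a red leaf $a$ in one of $g,h$ and a blue leaf $b$ in the other. Choose $a'$ and $b'$ at $t'$ in the same way. Lemma~\ref{lem:cross}, with $M$ the set of leaves on the side of $t$, gives $s(a,b,a')=-s(a',b',b)$. These two triples have medians $t$ and $t'$. So the equation reads $\ell_t=\pm\ell_{t'}$, with a sign determined by the tree and the colouring. Merge $t$ and $t'$ with this condition, and repeat until no edge is torn.

\textbf{Step 3: separating the colours.} Now every edge has a monochromatic side. If some edge has two, we are done. Otherwise direct each edge away from its monochromatic side, and let $t$ be a sink. It is an inner node with no mixed branch. It has at least two branches of each colour, as no edge has two monochromatic sides. Its red branches form a segment of $s_t$. If $t$ is rigid and they do not form a segment of $\sigma_t$, then no such $s$ exists. Otherwise dividing $t$ along them creates the required edge.
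\end{cproof}

We now construct a translation by induction on $W$. If $W$ is empty, then $\Ecal$ and all $W_t$ are empty. If $W$ is a test, then $T$ has a single inner node. Freeze it if it is free; the test is then a parity equation.

Let $W$ be `forget $x$, then $W'$'. If $|X|=3$, then $W$ is always satisfied and we treat it as empty. Otherwise delete the leaf $x$, and suppress its neighbour $t$ if its degree drops to two. The value of the new tree is the restriction of the old value to $X-x$. Translate $W'$ for the new tree. If $t$ is free and survives with tower $W'_t$, let $W_t$ be `forget the branch of $x$, then $W'_t$'. If $t$ is free and was suppressed, let $W_t$ be empty.

Let $W$ be `split $(A,B)$, then $W_A$ and $W_B$'. By Claims~\ref{cl:ops} and~\ref{cl:edge}, we either abort or may assume that an edge of $T$ separates $A$ from $B$. Then $A$ is a segment of every value, and the quotients are the values of the two trees obtained by cutting this edge. Translate $W_A$ and $W_B$ for these trees, using disjoint sets of fresh variables, and take the union of the two translations.
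\end{proof}

\section{Sweeping through time}\label{sec:sweep}

\subsection{Towards the proof of the Sweeping Lemma}

Let $H$ be a $2$-connected valley and $G$ a neighbouring planar peak. We express the signs that $G$ induces on $H$ by PC-trees. Replacing $G$ by the block that contains $E(H)$, we may assume in this subsection that $G$ is $2$-connected.

\begin{lem}\label{lem:lonely}
Let $\kappa$ be a claw of $H$ at $x$ whose lift lies at $u$ and is centred at a tuplet $t=\{u,v\}$ of $G$. Then $v\in S_y$ for some $y\neq x$, and the centre of $\kappa$ is the tuplet $\{x,y\}$.
\end{lem}
\begin{proof}
The three legs of $\kappa$ start in different $2$-components at $t$, and a leg whose path avoids $v$ stays in its $2$-component. At most one of the three paths contains $v$. So at least two $2$-components at $t$ contain edges of $H$.

Let $Z$ be the set of those vertices $w$ of $H$ for which $S_w$ contains $u$ or $v$. For $w\notin Z$, all edges of $H$ at $w$ lie in a single $2$-component at $t$. Some cycle of $H$ passes through edges of two different $2$-components, and it must contain two vertices of $Z$. Hence $Z=\{x,y\}$, with $v\in S_y$ and $y\neq x$.

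Now $v\notin S_x$, so the edges of $\kappa$ lie in three different $2$-components at $t$. Each component of $H-Z$ meets edges from only one of these. Thus the edges of $\kappa$ lie in three different $2$-components of $H$ at $\{x,y\}$.
\end{proof}

For each tuplet $p$ of $H$, fix a pole $x_p$ and a set $X_p$ of darts at $x_p$, one from each $2$-component at $p$. We use the same choices for both neighbours of $H$.

\begin{lem}\label{lem:trees}
There are PC-trees $T_p$ on $X_p$, one for each tuplet $p$ of $H$, with the following properties.
\begin{enumerate}
\item Each rigid node has the literal $z_r$ for some $3$-block $r$ of $G$. Each free node is a \emph{copy} of a tuplet $t$ of $G$ at one of its poles, and its branches form a subset of $\Br(t)$.
\item Given a pseudo-embedding of $G$, assign to a copy of $t$ the restriction of $s_t$ or $-s_t$, according as the copy is at the first or second pole. The value of this state of $T_p$ at $(a,b,c)$ is the sign of the lift of $(a,b,c)$.
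\item Each tuplet of $G$ has at most one copy in all the trees $T_p$ together.
\end{enumerate}
\end{lem}
\begin{proof}
For $u\in V(G)$, let $T(u)$ be the minimal subtree of the Tutte tree of $G$ that contains all edges at $u$, and rename its leaves as the darts at $u$. For $x=x_p$, take the disjoint union of the trees $T(u)$ with $u\in S_x$, and join the two darts of each edge of $S_x$. This gives a tree $\widehat T(x)$. Obtain $T_p$ from the minimal subtree of $\widehat T(x)$ containing $X_p$ by suppressing the nodes of degree two.

If a claw on $X_p$ has its lift at $u$, then the median of its darts in $\widehat T(x)$ is the copy in $T(u)$ of the centre of the lift. Every inner node of $T_p$ is such a median. So it is a copy of a $3$-block or a tuplet, and its branches correspond to some of the torso edges at $u$. Make each copy of a $3$-block $r$ rigid, with the literal $z_r$ and the cyclic order given by $\rho_r$ at $u$. Make the copies of tuplets free. Then (i) and (ii) hold.

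Suppose that $T_p$ contains the copy of $t$ at $u$. By Lemma~\ref{lem:lonely}, $p$ consists of the two vertices of $H$ whose trees contain the poles of $t$, and $u$ is the unique pole of $t$ in $S_{x_p}$. So $t$ determines both $p$ and $u$, which proves (iii).
\end{proof}

\subsection{There and back again}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
We construct $\Ecal$ together with a tower $W_t$ on $\Br(t)$ for each tuplet $t$ of each peak. For tuplets of $G_1$ the towers are empty. Let $G_i$ be a valley, and suppose that the towers for $G_{i-1}$ have been defined.

For each $3$-block of $G_i$, choose a claw $\kappa$ centred at it. By Lemma~\ref{lem:lonely}, its lifts $\kappa^-$ and $\kappa^+$ are centred at $3$-blocks $r^-$ of $G_{i-1}$ and $r^+$ of $G_{i+1}$. Add to $\Ecal$ the equation
\begin{equation}\label{eq:rigid}
z_{r^-}\,\rho_{r^-}(\kappa^-)=z_{r^+}\,\rho_{r^+}(\kappa^+).
\end{equation}

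For each tuplet $p$ of $G_i$, let $T_p^-$ and $T_p^+$ be the trees that Lemma~\ref{lem:trees} gives for $G_{i-1}$ and $G_{i+1}$. Whenever we pass between a tuplet and a copy at its second pole, we negate pseudo-orders and the literals of towers without further mention. Do the following.
\begin{enumerate}[label=(\arabic*)]
\item For each copy of a tuplet $t$ in $T_p^-$, trim $W_t$ to the branches of the copy.
\item Stack the trimmed towers along $T_p^-$ to obtain a tower $W_p$ on $X_p$.
\item Topple $W_p$ onto $T_p^+$, using fresh variables, and add the resulting equations to $\Ecal$.
\end{enumerate}
If a tuplet $t$ of $G_{i+1}$ has no copy in the trees $T_p^+$, let $W_t$ be empty. Otherwise it has exactly one copy. Let $W_t$ forget the branches missing from this copy and then continue with the tower that the copy received in (3). This completes the construction.

\textbf{(i)$\Rightarrow$(ii).} Take a simultaneous pseudo-embedding with signs $z$ and pseudo-orders $s_t$. We extend $z$ from left to right so that all equations hold and each $s_t$ satisfies $W_t$. There is nothing to do for $G_1$, so suppose that we have reached $G_{i-1}$. The equations~\eqref{eq:rigid} for $G_i$ hold because the pseudo-embedding is simultaneous. For the same reason, $T_p^-$ and $T_p^+$ have the same value. By Lemma~\ref{lem:trim}(i) and the Stacking Lemma, this value satisfies $W_p$. The Toppling Lemma now provides values for the fresh variables under which the new equations hold and the pseudo-orders of $G_{i+1}$ satisfy their towers.

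\textbf{(ii)$\Rightarrow$(iii).} Fix a solution of $\Ecal$. We choose cyclic orders $s_t$ satisfying $W_t$ from right to left. For $G_n$ they exist by the Trimming Lemma. Suppose that they have been chosen for $G_{i+1}$, and let $p$ be a tuplet of $G_i$. The value $s_p$ of $T_p^+$ is a cyclic order, and it satisfies $W_p$ by the Toppling Lemma. By the Stacking Lemma, $s_p$ is the value of a state of $T_p^-$ whose pseudo-orders satisfy the trimmed towers. These pseudo-orders are restrictions of $s_p$, so they are cyclic orders. By Lemma~\ref{lem:trim}(ii), they extend to cyclic orders $s_t$ satisfying $W_t$. By Lemma~\ref{lem:trees}(iii), no tuplet of $G_{i-1}$ receives two orders in this way. Each remaining tuplet $t$ receives any cyclic order satisfying $W_t$.

The signs $z_r$ and the cyclic orders $s_t$ come from embeddings of the peaks. Consider the two embeddings that these induce on a valley. By Observation~\ref{obs:lift}, they agree on $X_p$ for every tuplet $p$, and by~\eqref{eq:rigid} they agree on one claw for every $3$-block. So they give the same embedding to every torso, and they are equal by Theorem~\ref{thm:tutte}(iii).

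\textbf{(iii)$\Rightarrow$(i)} was noted in Section~\ref{sec:main}. The running time is established in Appendix~\ref{app}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We give three applications and then two questions. In each application, $N$ is the size of the input.

\subsection{Rooted-tree SEFE}

In this problem from~\cite{CT}, each node $v$ of a rooted tree carries a graph $G_v$, and $G_v\subseteq G_w$ whenever $w$ is a child of $v$. One asks for embeddings that are compatible with all these inclusions.

\begin{cor}
If the graphs at all non-leaf nodes are $2$-connected, then rooted-tree SEFE can be solved in time $O(N\log N)$.
\end{cor}
\begin{proof}
Take the graphs at the leaves, in depth-first order, as peaks. Between consecutive leaves put the graph at their lowest common ancestor. This is a grounded sequence of size $O(N)$, and any solution of the instance embeds it simultaneously. Conversely, the leaves below a node $v$ are consecutive and all valleys between them contain $G_v$. So in a simultaneous embedding they all induce the same embedding on $G_v$.
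\end{proof}

\subsection{Proper $\mathcal T$-level planarity}

Here we are given levels $V_1,\ldots,V_h$, a set $E_j$ of edges between $V_j$ and $V_{j+1}$ for each $j<h$, and a rooted tree $T_j$ with leaf set $V_j$ for each $j$. We ask for linear orders of the levels in which the leaves below each tree node are consecutive, and no edges $uv,u'v'\in E_j$ satisfy $u<u'$ and $v>v'$.

\begin{cor}\label{cor:level}
Proper $\mathcal T$-level planarity can be solved in time $O(N\log N)$.
\end{cor}
\begin{proof}
If some $E_j$ is empty the instance splits, so assume that none is. For a rooted tree $S$ with at least one edge, obtain $\Gamma(S)$ by identifying the leaves and joining the resulting vertex to the root by an edge $\infty$. Embeddings of $\Gamma(S)$ correspond to linear orderings of the children of every node of $S$. If $S$ is a star with edge set $X$, write $D(X)$ for $\Gamma(S)$. This graph is $2$-connected, and its embeddings are the linear orders of $X$.

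We may assume that each $T_j$ has an edge, and we name its pendant edges by their leaves. Let $S_j^-$ be the tree with an edge named $v$ at the root for each $v\in V_j$, followed by one pendant edge for each member of $E_j$ at $v$. Define $S_j^+$ in the same way from $V_{j+1}$ and $E_j$. With the evident minors,
\[
\Gamma(T_1)\minorm D(V_1)\minorp\Gamma(S_1^-)\minorm D(E_1)\minorp\Gamma(S_1^+)\minorm D(V_2)\minorp\Gamma(T_2)\minorm\ldots\minorp\Gamma(T_h)
\]
is a grounded sequence of size $O(N)$. A simultaneous embedding amounts to orders of the $V_j$ that are compatible with the $T_j$, together with orders of the $E_j$ along which both endvertices increase weakly. Such an order of $E_j$ exists exactly when no two of its edges cross.
\end{proof}

\subsection{A temporal Hanani--Tutte theorem}

For Sunflower SEFE with a $2$-connected common graph, the following is due to Schaefer~\cite{Sch}.

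\begin{cor}
Let $\Gcal$ be a grounded sequence of simple graphs in which each valley is a subgraph of its neighbours. Suppose that the peaks have drawings in general position in the plane that agree on the valleys, and that in each of these drawings any two independent edges cross an even number of times. Then $\Gcal$ is simultaneously embeddable.
\end{cor}
\begin{proof}
For a claw $\kappa$, let $o(\kappa)$ be its sign in the rotation of the drawing, and let $c(\kappa)$ be the number of crossings between distinct edges of $\kappa$. Put $\varphi(\kappa)=o(\kappa)(-1)^{c(\kappa)}$. This is negated by mirroring and preserved by rotations and time steps.

Suppose that $\kappa$ at $u$ moves to $\kappa'$ at $v$ along three paths, and let $k$ count the crossings between distinct paths. Deform the three curves generically into a crossing-free position, keeping $u$ and $v$ fixed. A curve that passes over $u$ or $v$ gains or loses one crossing with each of the other two. So the parity of $k$ changes only when two ends swap at $u$ or at $v$, and such a swap negates $o(\kappa)$ or $o(\kappa')$. Hence $o(\kappa)o(\kappa')(-1)^k=1$. Since independent edges cross evenly, $k\equiv c(\kappa)+c(\kappa')\pmod 2$, and so $\varphi(\kappa)=\varphi(\kappa')$. Thus there is no M\"obius walk, and Theorem~\ref{thm:main} applies.
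\end{proof}

\subsection{Open problems}

The logarithm in our running time arises because a tower lists one side of each of its splits.

\begin{oque}
Can simultaneous embeddability of grounded sequences be decided in linear time?
\end{oque}

Carmesin and Turner~\cite{CT} ask for the excluded temporal minors in the $2$-connected case. Theorem~\ref{thm:main} does not list them, but it turns that problem into the following one.

\begin{oque}
Which $2$-connected temporal sequences are minor-minimal subject to having a M\"obius walk?
\end{oque}

\appendix
\section{Algorithmic appendix}\label{app}

We store a tower as a tree of instructions, where a split lists only one of its two sides. The \emph{length} of a tower is the number of its instructions plus the total size of these lists. A tower is \emph{tidy} if every split lists a smaller side. In the next three lemmas, $m=|X|\geq3$.

\begin{lem}\label{lem:tidy}
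A tower on $X$ has $O(m)$ instructions, and its length is $O(m\log m)$ if it is tidy. A tower of length $L$ can be made tidy in time $O(m+L)$.
\end{lem}
\begin{proof}
Give a set of $k$ elements the weight $k-2$. A split divides the weight $w$ into positive weights $w_1\leq w_2$ with $w_1+w_2=w$, and forgetting lowers the weight. So there are fewer than $m$ splits. Each creates two elements, and each element is forgotten at most once, which gives $O(m)$ instructions. The smaller side of a split has $w_1+1\leq 2w_1$ elements, and
\[
2w_1+2w_1\log_2w_1+2w_2\log_2w_2\leq 2w\log_2w.
\]
By induction, the smaller sides have total size at most $2m\log_2m$.

To tidy a tower, run through it while keeping the current set as a doubly linked list with a counter. At a split, move the listed side to a new list. If it is the larger side, list the other side instead, which costs no more.
\end{proof}

\begin{lem}\label{lem:fasttrim}
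For tidy towers, trimming, extending a cyclic order as in Lemma~\ref{lem:trim}\textnormal{(ii)}, and stacking each take time $O(m\log m)$.
\end{lem}
\begin{proof}
When trimming, keep the current set $Y$ as a linked list of marked elements with a counter, and record identifications by pointers. A split then costs time proportional to its listed side, and any other instruction costs constant time.

When extending, keep cyclic orders as circular doubly linked lists. Forming the two quotients costs time proportional to the listed side. Gluing, deleting and inserting cost constant time. The sets on which the tower ends have total size $O(m)$.

When stacking, always cut off an inner node that has only one inner neighbour. The new splits then list $O(m)$ elements in total. The towers $W_t$ have total length $O(m\log m)$, since the degrees in $T$ sum to $O(m)$.
\end{proof}

\begin{lem}\label{lem:fasttopple}
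A tidy tower can be toppled in time $O(m\log m)$, producing $O(m)$ equations and tidy towers.
\end{lem}
\begin{proof}
Each inner node stores its degree and a circular doubly linked list of its darts. We keep every tree rooted, with each node storing its dart towards the root. To find the node of a dart, we let the dart point into a union--find structure. This structure also carries parity bits, which say which of the two list pointers of a dart is its successor. Reversing a rigid node flips one bit, and merging is one union and one splice. Dividing moves the darts on one side to a new element of the structure. We first count union--find operations as single steps. Then deleting a leaf, cutting, freezing and merging take $O(1)$ steps, and dividing takes time proportional to the side that is moved.

Consider a split whose listed side is $A$. We show that Claim~\ref{cl:edge} can be carried out in $O(|A|+k)$ steps, where $k$ is the number of torn edges.

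First mark all red branches, starting from the leaves in $A$: when all but one of the branches at a node are red, the branch containing this node at its remaining neighbour is red. The leaf sets of the red branches form a laminar family on $A$, so this takes $O(|A|)$ steps. Call a node \emph{partial} if it has a red branch and at least two branches that are not red. There are $O(|A|)$ partial nodes. None of them lies inside a red branch, and it follows that every edge on a path between two partial nodes is torn. Conversely, each side of a torn edge contains a partial node, namely the first node of a minimal mixed branch inside that side. So the torn edges are the edges of the minimal subtree containing all partial nodes.

To find this subtree, climb towards the root from all partial nodes in rounds, one edge per climber and round. A climber stops when it arrives at a node that has already been visited, and waits if it is at the root. We finish when only one climber is left. In each round at most one climber is at or above the top of the subtree, and each of the others traverses a new edge of the subtree. So this takes $O(|A|+k)$ steps, including the removal of the part climbed above the top. If the subtree is not a path, we abort.

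In Step 1 we first move the red darts at a node, and each later division of that node moves at most three darts. In Step 2 we only need the colours of the branches next to the torn edge, and a branch that is neither marked red nor entered by a torn edge is blue. For Step 3 we mark the red branches again. Either one of them contains all of $A$, or the node to be divided is the unique partial node. Checking that its red darts are consecutive (if it is rigid) and moving them takes $O(|A|)$ steps. This proves the bound $O(|A|+k)$.

The sets $A$ have total size $O(m\log m)$ by Lemma~\ref{lem:tidy}. The sum of $\deg(t)-3$ over the free nodes starts below $m$, never increases, and drops whenever a free node is divided. At most one rigid node is divided for each split of the tower. So only $O(m)$ nodes are ever created, and there are $O(m)$ merges and equations. Unless we abort, which ends the whole computation, every torn edge is contracted by a merge. Hence the numbers $k$ sum to $O(m)$.

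Altogether we use $O(m\log m)$ steps. That many union--find operations on $O(m)$ elements take time $O(m\log m)$~\cite{Tarjan}. The output towers are written down as we go, with each division of a free node listing the darts that were moved. Their total length is therefore $O(m\log m)$, and we tidy them by Lemma~\ref{lem:tidy}.
\end{proof}

\begin{proof}[Proof of the running time in Lemma~\ref{lem:sweep}]
The blocks, the Tutte trees and the embeddings $\rho_r$ are computed in linear time. The inner nodes of $T(u)$ are the nodes whose torsos contain $u$, so the trees $\widehat T(x)$ can be built in total time $O(N)$. Root them, order the children at copies of $3$-blocks according to the $\rho_r$, number the nodes in preorder, and prepare for constant-time lowest common ancestor queries~\cite{HarelTarjan}.

After sorting $X_p$ in preorder, we assemble $T_p$ from the lowest common ancestors of consecutive elements. Its rigid nodes inherit their cyclic orders from the preorder. At a copy of a tuplet $t$, each branch is identified with a member of $\Br(t)$ by a binary search among at most $\Delta$ children. So $T_p$ is built in time $O(|X_p|\log\Delta)$. Each equation~\eqref{eq:rigid} is found in the same way from three darts, in constant time.

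We tidy every tower as soon as it is constructed. By Lemma~\ref{lem:tidy}, its length is then bounded in terms of the set it lives on, however long the preceding part of the sequence is. The sets $X_p$ and $\Br(t)$ have at most $\Delta$ elements each and total size $O(N)$. By Lemmas~\ref{lem:fasttrim} and~\ref{lem:fasttopple}, the construction of $\Ecal$ takes time $O(N\log\Delta)$.

On the way back, the value of $T_p^+$ and the corresponding state of $T_p^-$ are found by traversing these trees, and the extensions are covered by Lemma~\ref{lem:fasttrim}. Finally, the embeddings of the peaks are assembled from those of their torsos, and the embeddings of the valleys are induced from them, in linear time.
\end{proof}

\end{document}
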